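\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\E}{E_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lam}{\Lambda}
\newcommand{\Lapp}{\Lambda_{\mathrm{app}}}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Rf}{\mathsf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\rf}{r_{\mathrm f}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eu}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
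\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The relative dimension set of an arbitrary subfactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Popa's relative dimension set $\Lam(M,N)$, the set of scalars
of the form $E_N(p)$ with $p\in M$ a projection, for every inclusion of
$\II$ factors. Neither extremality nor finite index is assumed. The
complement of $\Lam(M,N)$ is a union of open intervals, produced by an
explicit recursion from the traces and local indices of the minimal
projections of $N'\cap M$. C\'aceres proved that $\Lam(M,N)$ contains the
middle interval $[t_d,1-t_d]$ for extremal inclusions of finite index
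$d>4$. We show that this conclusion holds exactly when
$[rMr:Nr]\ge\tau(r)/\tau(1-r)$ for all projections $r\ne0,1$ in
$N'\cap M$. Answering questions of Popa, we also deduce that $\Lam(M,N)$
is always closed and invariant under compression, and that it contains an
interval unless $d\le4$ or the inclusion is locally trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset M$ be an inclusion of $\II$ factors, with Jones index
$d=[M:N]$ \cite{Jones83} and trace-preserving conditional expectation
$\E$. On the projections of $M$, the trace $\tau$ takes all values in
$[0,1]$. The scalar values taken by $\E$ are much more constrained. They
form Popa's \emph{relative dimension set} \cite{Popa89}
\[
 \Lam(M,N)=\{\alpha\in[0,1]:\ \E(p)=\alpha1\text{ for a projection }p\in M\}.
\]
Popa determined this set for $d\le4$. For $4<d<\infty$ he determined it
away from the middle interval $(t_d,1-t_d)$, where $t_d$ is the smaller
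solution of $t(1-t)=1/d$. He asked whether it is always closed, whether it
can contain an interval, and whether it is invariant under compression
\cite[Problems~5.4.1 and 5.4.6]{Popa89}. Later he asked whether, in finite
index, it depends only on the standard invariant \cite[\S3.4]{Popa19}.

Two recent papers settle large classes of inclusions, among them all
irreducible ones. C\'aceres \cite[Thm.~A]{Cac} proved that
$[t_d,1-t_d]\subseteq\Lam(M,N)$ if $4<d<\infty$ and the inclusion is
extremal. Bisch and C\'aceres \cite{BC} proved that $\Lam(M,N)=[0,1]$ if
all local indices are infinite. Both papers show that beyond these classes
the index no longer determines the set. In finite index, the middle
interval is missed entirely just for the locally trivial inclusions
\cite[Cor.~C]{Cac}, and other non-extremal inclusions may contain all of
it or only a part. Their description is left as an open problem in
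\cite[Rem.~7.3]{Cac}.

\subsection*{Main results}
We compute $\Lam(M,N)$ for every inclusion. For a nonzero projection
$r\in N'\cap M$ write $d_r=[rMr:Nr]$. Let $(r_i)$ be a maximal orthogonal
family of minimal projections of $N'\cap M$ with $d_{r_i}<\infty$, and form
the Dirichlet series
\begin{equation}\label{eq:K}
 K(z)=\sum_i\sqrt{d_{r_i}}\,\Bigl(\frac{\tau(r_i)}{\sqrt{d_{r_i}}}\Bigr)^{z}.
\end{equation}
In finite index this is a finite sum with $K(1)=1$ and $K(-1)=d$, and it
collapses to a single term exactly when the inclusion is extremal.

A \emph{class} is a pair $\bc=(v,w)$ of finite real linear combinations of
the \emph{monomials} $t^z$, $t>0$. Put
\begin{gather*}
 \eu{\bc}{\bc'}=v(-z)v'(z)+w(-z)w'(z)-K(z)\,v(-z)w'(z),\\
 \mu(\bc)=\frac{v(1)}{w(1)},\qquad \nu(\bc)=1-\frac{w(-1)}{v(-1)} .
\end{gather*}
We grow a tree of pairs of classes from the root $((0,1),(1,0))$. A pair
$(\ba,\bb)$ with $\eu\bb\ba=0$ has no children. Otherwise let $-k\,t^z$ be
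the term of $\eu\bb\ba$ with the largest $t$. Define $m_0=0$, $m_1=1$ and
$m_{j+1}=km_j-m_{j-1}$, stopping if the value $0$ recurs, and set
\begin{equation}\label{eq:children}
 \ba_j=m_{j+1}\ba+m_jt^z\bb,\qquad \bb_j=m_j\ba+m_{j+1}t^z\bb\qquad(j\ge0).
\end{equation}
The children of $(\ba,\bb)$ are the pairs $(\ba_j,\ba_{j+1})$ and
$(\bb_{j+1},\bb_j)$. We will see that either $k\ge2$, or
$k=2\cos(\pi/n)$ with $n\ge3$; in the second case the two lists are finite
and coincide. The classes occurring in the tree, taken up to multiplication
by monomials, are called \emph{exceptional}.

\begin{mainthm}\label{thm:A}
For every inclusion $N\subset M$ of $\II$ factors,
\[
 \Lam(M,N)=[0,1]\setminus\bigcup_{\bc\ \mathrm{exceptional}}\bigl(\nu(\bc),\mu(\bc)\bigr),
\]
where an interval with $\nu(\bc)\ge\mu(\bc)$ is empty. Those intervals that
meet $[0,1]$ are the connected components of $[0,1]\setminus\Lam(M,N)$.
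\end{mainthm}

For an extremal inclusion of finite index the tree ends after one
generation, and the formula returns the set found by Popa and C\'aceres.
In general the tree can have infinitely many generations, but few of its
intervals are nonempty. The next theorem makes this precise, and it gives
the exact hypothesis under which the conclusion of C\'aceres' theorem
holds. Put $t_\infty=0$.

\begin{mainthm}\label{thm:B}
Let $N\subset M$ be an inclusion of $\II$ factors with $4<d\le\infty$.
\begin{enumerate}
\item $[t_d,1-t_d]\subseteq\Lam(M,N)$ if and only if
\begin{equation}\label{eq:criterion}
 [rMr:Nr]\ge\frac{\tau(r)}{\tau(1-r)}\qquad
 \text{for all projections }r\ne0,1\text{ in }N'\cap M .
\end{equation}
\item $\Lam(M,N)\cap(t_d,1-t_d)$ is a union of intervals of positive
length, locally finite in $(t_d,1-t_d)$. If $d<\infty$, it is mapped onto
itself by $\Theta(x)=1/\bigl(d-\frac1{1-x}\bigr)$.
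\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:C}
Let $N\subset M$ be any inclusion of $\II$ factors.
\begin{enumerate}
\item $\Lam(M,N)$ is closed. In fact it contains every $\alpha$ for which
$\inf_p\norm{\E(p)-\alpha1}_2=0$, the infimum being over the projections of
$M$.
\item $\Lam(M,N)$ depends only on $K$. In particular
$\Lam(eMe,eNe)=\Lam(M,N)$ for all nonzero projections $e\in N$, and in
finite index the standard invariant determines $\Lam(M,N)$.
\item $\Lam(M,N)$ is countable if $d\le4$ or the inclusion is locally
trivial. In all other cases it contains an interval.
\end{enumerate}
\end{maincor}

\subsection*{Strategy of the proof}
We view a projection $p\in M$ as a representation
$pL^2(M)\to L^2(N)\otimes_NL^2(M)$ of a Kronecker quiver whose space of
arrows is the bimodule ${}_NL^2(M)_M$. The condition $\E(p)=\alpha1$ is
then King's moment map equation \cite{King}. Each exceptional class $\bc$
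is realized by a projection that has expectation $\mu(\bc)$ and commutes
with a finite index subfactor $P\subset N$. Counting dimensions over $P$
excludes the interval $(\nu(\bc),\mu(\bc))$.

For the converse we start from the variational argument of \cite{Cac}. If
$\alpha\notin\Lam(M,N)$, it yields rectangles $pMq$ on which $\E$ is
bounded below. C\'aceres measures these with Popa's trace on the symmetric
enveloping algebra \cite{Popa99a}, which need not exist without
extremality. We use a KMS state instead. The resulting inequality depends
on the choice of a filtration, and a Toeplitz matrix construction transfers
a good filtration from the exceptional projections to an arbitrary
rectangle. This produces every $\alpha$ at which a certain quadratic form
is negative, and a descent through the tree accounts for all other values.

The algebraic part adapts several ideas from quiver theory: reflection
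functors \cite{BGP,DR}, Schofield's use of $\Ext$ vanishing to control
general representations \cite{Sch}, Weist's gluing of torus fixed points
\cite{Weist}, and the description of open attracting sets by weight spaces
of $\Ext$, for which see \cite{BF}. The shape of the answer recalls the
Dr\'ezet--Le Potier classification of stable bundles on the projective
plane \cite{DLP}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exc} realizes the
exceptional classes, and Section~\ref{sec:rect} bounds rectangles.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, and
Theorem~\ref{thm:B} and Corollary~\ref{cor:C} in Section~\ref{sec:B}.
Section~\ref{sec:ex} works out an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and known results}
We abbreviate $\Lam=\Lam(M,N)$, and we write $\Lapp\supseteq\Lam$ for the
set of $\alpha$ with $\inf_p\norm{\E(p)-\alpha1}_2=0$. Both sets are
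symmetric about $1/2$. The \emph{middle interval}
$\I=\{\alpha\in(0,1):d\alpha(1-\alpha)>1\}$ is empty for $d\le4$ and equals
$(t_d,1-t_d)$ for $4<d\le\infty$.

\begin{theorem}[{\cite[Thms.~5.1--5.2]{Popa89}}]\label{thm:popa}
If $d<4$, then $\Lam$ is finite. If $4\le d<\infty$, then $\Lam\setminus\I$
consists of $t_d$, $1-t_d$ and the numbers $a_j$, $1-a_j$, where $a_0=0$
and $a_{j+1}=1/(d(1-a_j))$. The $a_j$ increase to $t_d$.
\end{theorem}
The following consequence is trivial for $d=\infty$, so it holds for every
inclusion:
\begin{equation}\label{eq:closure}
 \overline\Lam\setminus\Lam\subseteq\I .
\end{equation}

\begin{theorem}[{\cite[Thm.~A]{BC}}]\label{thm:BC}
If $d_r=\infty$ for all nonzero projections $r\in N'\cap M$, then
$\Lam=[0,1]$.
\end{theorem}

\begin{theorem}[Relative Dixmier property \cite{Popa99b}]\label{thm:dix}
If $P\subset Q$ is a finite index inclusion of $\II$ factors and $x\in Q$,
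then the norm-closed convex hull of $\{uxu^*:u\in\mathcal U(P)\}$ meets
$P'\cap Q$.
\end{theorem}

\subsection{Bimodules and weights}
Let $\mathcal D$ be the ring of formal series $f=\sum_{t>0}f_tt^z$ with real
coefficients such that $\sum|f_t|t<\infty$ and, for each $\epsilon>0$, only
finitely many $t>\epsilon$ have $f_t\ne0$. The $t$ with $f_t\neq0$ are the
\emph{weights} of $f$. We write $f\equiv g$ if all weights of $f-g$ are less
than $1$, and $f\le g$ for coefficientwise inequality. For a finite sum put
$\check f(z)=f(-z)$.

A Hilbert bimodule ${}_PH_Q$ over $\II$ factors is \emph{bifinite} if both
of its dimensions are finite. Such bimodules are finite sums of irreducible
ones, and they have conjugates satisfying Frobenius reciprocity. The symbol
$\otimes$ denotes Connes fusion. For irreducible $H$ put
\[
 [H]=\kappa\lambda^z,\qquad
 \kappa=\sqrt{\dim H_Q\cdot\dim{}_PH}\ge1,\qquad
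 \lambda=\sqrt{\dim H_Q/\dim{}_PH},
\]
and call $\lambda$ the \emph{weight} of $H$. It is essentially the modular
distortion of \cite{DGG,BCEGP}. Extend $[H]$ additively. Then
$[H](1)=\dim H_Q$, $[H](-1)=\dim{}_PH$, $[\overline H](z)=[H](-z)$, and
$[H](0)$ is the statistical dimension. The values at $-1,0,1$ are
multiplicative under fusion \cite{LR}. By the equality case of the
Cauchy--Schwarz inequality $[H](0)^2\le[H](1)[H](-1)$, a product of two
irreducible bimodules has a single weight. Hence
\[
 [H\otimes H']=[H]\,[H'] .
\]
Every nonzero coefficient of $[H]$ is at least $1$. Amplification provides
an invertible $P^t$-$P$ bimodule of class $t^z$ for every $P$ and $t$.

The $N$-$M$ bimodule $rL^2(M)$ has right dimension $\tau(r)$ and left
dimension $d_r/\tau(r)$. Put $\rf=\sum r_i$ and $X=\rf L^2(M)$. This is the
closed span of all bifinite subbimodules of ${}_NL^2(M)_M$. Each of its
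weight components is bifinite, and $[X]=K\in\mathcal D$. In particular $K$
does not depend on the choice of the $r_i$, and $K(1)=\tau(\rf)$.

\subsection{The tree}\label{ss:tree}
To \emph{normalize} a pair that has children is to replace $\bb$ by
$t^z\bb$, with $t$ as in \eqref{eq:children}. The \emph{first} and
\emph{last} children of a normalized pair are $(\ba,k\ba+\bb)$ and
$(\ba+k\bb,\bb)$. The classes \eqref{eq:children} with both coefficients
nonzero are said to be \emph{created} by the pair.

Write $K=\sum_{j\ge1}k_j\lambda_j^z$ with $\lambda_1>\lambda_2>\cdots$, and
let $K_j$ be the $j$th partial sum. Since $\eu{(1,0)}{(K_j,1)}=K_j-K$,
repeatedly taking last children of the root gives, up to monomials, the
pairs $((K_j,1),(1,0))$, $j\ge0$. We call them the \emph{right branch}.

The involution $(v,w)^*=(\check w,\check v)$ satisfies
$\eu{\ba^*}{\bb^*}=\eu\bb\ba$. Therefore $(\ba,\bb)\mapsto(\bb^*,\ba^*)$ is
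a symmetry of the tree, up to monomials. The image of the right branch is
the \emph{left branch}. Note that
\begin{equation}\label{eq:mirror}
 \nu(\bc)=1-\mu(\bc^*) .
\end{equation}

\section{Exceptional representations}\label{sec:exc}

\subsection{Representations of a bimodule}
Let $Y$ be a bifinite $P_0$-$P_1$ bimodule, or $Y={}_NX_M$. A
\emph{representation} of $Y$ over a $\II$ factor $P$ is a triple
$A=(V,W,T)$ consisting of bifinite bimodules ${}_PV_{P_1}$, ${}_PW_{P_0}$
and a bimodule map $T\colon V\to W\otimes Y$. Its class is $[A]=([V],[W])$.
Representations over $P$ form an abelian category of finite length. A
bifinite $Q$-$P$ bimodule $S$ gives a representation $S\otimes A$ over $Q$.

Let $B$ be a representation over $Q$. Exact sequences of bifinite bimodules
split, so $\Hom(S\otimes A,B)$ and $\Ext(S\otimes A,B)$ are the kernel and
cokernel of the map
\[
 \Hom(S\otimes V_A,V_B)\oplus\Hom(S\otimes W_A,W_B)\to
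 \Hom(S\otimes V_A,W_B\otimes Y)
\]
given by $(x,y)\mapsto T_Bx-(y\otimes1)(1\otimes T_A)$. By Frobenius
reciprocity, this map results from applying $\Hom(S,\cdot)$ to a $Q$-$P$
bimodule map
\[
 \partial_{A,B}\colon(V_B\otimes\overline V_A)\oplus(W_B\otimes\overline W_A)
 \to W_B\otimes Y\otimes\overline V_A .
\]
Let $\cH(A,B)$ and $\cE(A,B)$ be the kernel and cokernel of
$\partial_{A,B}$. Then $\Hom(S,\cE(A,B))=\Ext(S\otimes A,B)$ and
$\cE(S\otimes A,S'\otimes B)=S'\otimes\cE(A,B)\otimes\overline S$, and
similarly for $\cH$. A short exact sequence in either variable gives the
usual six-term exact sequence. In particular, $\cE(A',B')$ is a quotient of
$\cE(A,B)$ whenever $A'\subseteq A$ and $B'$ is a quotient of $B$. For
$Y=X$,
\begin{equation}\label{eq:euler}
 [\cH(A,B)]-[\cE(A,B)]=\eu{[A]}{[B]} .
\end{equation}
We abbreviate the right side to $\eu AB$, and likewise write $\mu(A)$ and
$\nu(A)$.

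Suppose that $Y$ is bifinite and that $T$ is injective, with cokernel $U$.
Transposing the quotient map $W\otimes Y\to U$ gives a representation
$\Rf A=(W,U,W\to U\otimes\overline Y)$ of $\overline Y$. This is the
reflection functor of \cite{BGP,DR}, and it sends the class $(v,w)$ to
$(w,[Y]w-v)$. It is an equivalence from the representations of $Y$ with
injective structure map to those of $\overline Y$ with surjective
transposed structure map, because both describe exact sequences
$0\to V\to W\otimes Y\to U\to0$. Both subcategories are closed under
extensions, and their exact sequences correspond. So $\Rf$ preserves $\Hom$
and $\Ext$. It also commutes with $S\otimes\cdot$.

\begin{lemma}\label{lem:kron}
Let $[Y]=k$ be a nonzero constant. For each $j\ge0$ with
$m_1,\dots,m_j\ne0$ there are representations $G_j$ and $H_j$ of $Y$, of
classes $(m_j,m_{j+1})$ and $(m_{j+1},m_j)$, such that
$\cE(G_i,G_j)=0$ and $\cE(H_i,H_j)=0$ whenever $|i-j|\le1$.
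\end{lemma}
\begin{proof}
Put $G_0(Y)=(0,L^2(P_0),0)$ and $G_{j+1}(Y)=\Rf G_j(\overline Y)$. Each
$G_j$ has only scalar endomorphisms, and $(\ker T,0,0)$ is a direct summand
of it. So $T$ is injective if $m_{j+1}\ne0$, and the recursion can continue.
As $\Rf$ preserves $\Ext$, the vanishing of $\Ext(S\otimes G_i,G_j)$ reduces
to the case $i\le1$. There it holds because $S\otimes G_0$ and
$S\otimes G_1$ represent the exact functors $B\mapsto\Hom(S,W_B)$ and
$B\mapsto\Hom(S,V_B)$. Dually, put $H_0(Y)=(L^2(P_1),0,0)$ and
$H_{j+1}(Y)=\Rf^{-1}H_j(\overline Y)$, and use that $H_0$ and $H_1$ are
injective objects.
\end{proof}
Being dimensions, the numbers $m_1,m_2,\dots$ are at least $1$ until one of
them vanishes. This forces $k\ge2$ or $k=2\cos(\pi/n)$ with $n\ge3$, as in
Jones' theorem.

\subsection{Stable representations}
The \emph{slope} of a nonzero representation is
$\mu(A)=[V](1)/[W](1)\in[0,\infty]$. We call $A$ \emph{stable} if all its
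proper nonzero subrepresentations have smaller slope. A subrepresentation
of maximal slope, and of minimal length among those, is stable. Hence every
representation has a filtration whose factors are stable with
non-increasing slopes.

For a nonzero projection $r\in N'\cap M$ with $d_r<\infty$, the
representation $Z_r=(rL^2(M),L^2(N),\text{inclusion})$ of $X$ over $N$ is
stable, since $L^2(N)$ is irreducible. It has
\begin{equation}\label{eq:Zr}
 \mu(Z_r)=\tau(r),\qquad \nu(Z_r)=1-\tau(r)/d_r .
\end{equation}
The next lemma is the Kempf--Ness argument in the form used by King
\cite{King}.

\begin{lemma}[Balanced form]\label{lem:king}
Let $A$ be a stable representation of $X$ of finite slope $\mu$. After
tensoring with an invertible bimodule, $A$ is isomorphic to
$(pL^2(M),L^2(N),\text{inclusion})$ over a finite index subfactor
$P\subset N$, where $p\in P'\cap M$ is a projection with $\E(p)=\mu1$.
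\end{lemma}
\begin{proof}
Arrange that $\dim W_N=1$. Then $W=L^2(N)$ with $P\subset N$ of finite
index. By stability $T$ is injective. Its range projection $p$ has trace
$\mu$ and lies in the finite-dimensional algebra $P'\cap rMr$ for some $r$
with $d_r<\infty$. For positive invertible $g\in P'\cap N$ let $p_g$ be the
range projection of $g^{1/2}p$, which defines an isomorphic representation,
and put
\[
 \phi(g)=\tau\bigl(\log(pgp+1-p)\bigr)-\mu\,\tau(\log g).
\]
For $h=h^*\in P'\cap N$, the derivative of $\phi(g^{1/2}e^{sh}g^{1/2})$ at
$s=0$ is $\tau((p_g-\mu)h)$. Since $\E(p_g)\in P'\cap N$, it suffices to
show that $\phi$ has a minimum.

Along $g=e^{sh}$ the second derivative of $\phi$ is
$\norm{(1-p_g)hp_g}_2^2\ge0$. As $s\to\infty$, the projection $p_g$
converges to the associated graded of $p$ for the filtration
$e_c=\one_{(-\infty,c]}(h)$. This limit $p_\infty$ satisfies
$\tau(p_\infty e_c)=\tau(p\wedge e_c)$, so the first derivative tends to
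\[
 \int_\R\bigl(\mu\,\tau(e_c)-\tau(p\wedge e_c)\bigr)\,dc .
\]
By stability this is positive unless $h$ is scalar. Convexity along rays
and compactness of the unit sphere now give $\phi(e^h)>0=\phi(1)$ for all
large $h$ of trace zero. As $\phi$ is invariant under scaling, it attains
its minimum.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $Z$ and $A$ be stable representations of $X$, of classes $(v_Z,w_Z)$
and $(v,w)$.
\begin{enumerate}
\item If $\mu(Z)<\infty$, then $\mu(Z)\in\Lam$ and
$\Lapp\cap(\nu(Z),\mu(Z))=\emptyset$.
\item If $\mu(Z)>\mu(A)$, then $\cH(Z,A)=0$.
\item $\cH(A,A)$ is isomorphic to its conjugate.
\item If $K(1)=1$ and $\max(\mu(A),1-\mu(A))<\mu(Z)<\infty$, then
$\check w_Zw\le\check v_Zv$ and $\check w_Zw\le\check v_Z(Kw-v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For infinite slopes, (2) and (3) are immediate from the definition of
$\partial$. Otherwise put $Z$ and $A$ in balanced form, with projections
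$p$ and $p'$, where $Z$ is over $P$. Then $\partial_{Z,A}(x,\xi)=x-\xi p$ on
$p'L^2(M)p\oplus L^2(N)$, so
\[
 \cH(Z,A)\cong\{\xi\in L^2(N):(1-p')\xi p=0\}.
\]
For any projection $q\in M$ and $\xi\in L^2(N)$,
\begin{equation}\label{eq:basic}
 \norm{q\xi p}_2^2-\norm{(1-q)\xi(1-p)}_2^2
 =\norm{q\xi}_2^2-\norm{\xi(1-p)}_2^2
 =\tau\bigl(\xi^*(\E(q)+\mu(Z)-1)\xi\bigr).
\end{equation}
The choice $q=1-p'$ gives (2). If moreover $Z=A$, it shows that $\cH(A,A)$
consists of the vectors commuting with $p$. This space is closed under
adjoints, which gives (3). Under the hypothesis of (4), the bimodule map
$\xi\mapsto q\xi p$ from $L^2(N)$ to $qL^2(M)p$ is injective for both $q=p'$
and $q=1-p'$. Comparing classes gives (4).

In (1), $\mu(Z)\in\Lam$ is clear. Let $0\le\alpha<\mu(Z)$, and suppose that
$\norm{\E(q_n)-(1-\alpha)}_2\to0$ for projections $q_n$. The traces of
$e_n=\one_{(1-\mu(Z),1]}(\E(q_n))$ tend to $1$. By \eqref{eq:basic},
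$\xi\mapsto q_n\xi p$ is an injective right $P$-module map from $e_nL^2(N)$
to $q_nL^2(M)p$. Hence $\tau(e_n)w_Z(-1)\le\tau(q_n)v_Z(-1)$, and in the
limit $\alpha\le\nu(Z)$.
\end{proof}

For $4<d<\infty$, the map $\Theta$ of Theorem~\ref{thm:B} is an increasing
homeomorphism of $\overline\I$ with $\Theta(x)<x$ on $\I$. It appears in
\cite[Prop.~5.5]{Popa89} and \cite[Lem.~7.5]{Cac} for inclusions that split
off the hyperfinite factor.

\begin{lemma}\label{lem:cox}
Let $4<d<\infty$, and let $A$ be a stable representation of $X$ with slope
in $\overline\I$. Then $\Rf^{\pm2}A$ are defined and stable. Passing from
$A$ to $\Rf^{\pm2}A$ transforms both $\mu$ and $\nu$ by the M\"obius map
$\Theta^{\pm1}$, and it preserves $\eu AA(0)$.
\end{lemma}
\begin{proof}
Consider an exact sequence $0\to V\to W\otimes Y\to U\to0$ with $W,U\ne0$.
Stability of $(V,W)$ and stability of its reflection $(W,U)$ both say that,
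for $0\ne W'\subsetneq W$, the image of $W'\otimes Y$ in $U$ has right
dimension greater than $\dim W'\dim U/\dim W$. A stable representation with
$V,W\ne0$ has injective $T$ and surjective transposed $T$. Since
$1/d<\mu(A)<1-1/d$, no term vanishes during two reflections in either
direction. Finally, $\Rf^2$ sends $(v,w)$ to $(u,\check Ku-w)$ with
$u=Kw-v$. Evaluating at $z=1,-1,0$ gives the remaining assertions.
\end{proof}

\subsection{Realizing the tree}
\begin{proposition}\label{prop:real}
Suppose that $N\ne M$. Every pair $(\ba,\bb)$ of the tree has the following
properties.
\begin{enumerate}
\item $\ba=[A]$ and $\bb=[B]$ for stable representations of $X$ such that
the four bimodules $\cE(C,C')$, $C,C'\in\{A,B\}$, have weights less than
$1$.
\item $w_\ba v_\bb-v_\ba w_\bb$ is a monomial. Hence $\mu(\ba)<\mu(\bb)$ and
$\eu\ba\ba\eu\bb\bb-\eu\ba\bb\eu\bb\ba=1$.
\item $\eu\ba\ba\equiv\eu\bb\bb\equiv1$, and $\eu\ba\bb$ has weights at most
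$1$.
\item The series $1-\eu\ba\ba$, $1-\eu\bb\bb$ and $-\eu\bb\ba$ have weights
less than $1$, and their nonzero coefficients are at least $1$.
\end{enumerate}
After normalization, the four bimodules in \textup{(1)} have weights at
most $1$.
\end{proposition}
\begin{proof}
Property (4) follows from the others and \eqref{eq:euler}. Indeed, by
Lemma~\ref{lem:stable} we have $\cH(B,A)=0$, and the series
$[\cH(A,A)]\equiv1$ is invariant under $z\mapsto-z$, hence equal to $1$. The
same applies to $\cH(B,B)$.

At the root take $A=(0,L^2(N),0)$ and $B=(L^2(M),0,0)$. Three of the four
bimodules vanish, and $\cE(B,A)=X$ has weights less than $1$ because
$N\ne M$. Now assume the statement for a pair with $\eu\bb\ba\ne0$. We prove
it for the children.

\emph{Step 1: normalization.} By (4), the number $t$ in \eqref{eq:children}
is less than $1$. Tensor $B$ with an invertible bimodule of class $t^z$.
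Then $\cE(B,A)$ has weights at most $1$, and its part $Y$ of weight $1$ has
class $k$. The other three bimodules still have weights less than $1$. For
real $x,y,x',y'$,
\begin{equation}\label{eq:const}
 \eu{x\ba+y\bb}{x'\ba+y'\bb}\equiv xx'+yy'-kyx' .
\end{equation}
The identities
$m_{j+1}^2-m_jm_{j+2}=m_j^2+m_{j+1}^2-km_jm_{j+1}=1$ now give (2) and (3)
for the children.

\emph{Step 2: gluing.} Lift $Y$ to a subbimodule of
$W_A\otimes X\otimes\overline V_B$, and let
$\eta\colon Y\otimes V_B\to W_A\otimes X$ be the transposed map. For a
representation $G$ of $Y$ let $\Psi G$ be the extension
\[
 0\to W_G\otimes A\to\Psi G\to V_G\otimes B\to0
\]
whose structure map has off-diagonal entry $(1\otimes\eta)(T_G\otimes1)$.
This is an exact functor commuting with $S\otimes\cdot$. The
representations $A_j=\Psi G_j$ and $B_j=\Psi H_j$ have classes $\ba_j$ and
$\bb_j$.

Let $G,H$ be any two of the representations in Lemma~\ref{lem:kron}. By
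Step~1 and the six-term sequences, the natural map
\[
 W_H\otimes\cE(B,A)\otimes\overline V_G=\cE(V_G\otimes B,W_H\otimes A)
 \longrightarrow\cE(\Psi G,\Psi H)
\]
is onto in weights $\ge1$. So $\cE(\Psi G,\Psi H)$ has weights at most $1$.
Moreover, if $S$ has weight $1$, every element of
$\Ext(S\otimes\Psi G,\Psi H)$ comes from a map
$S\otimes V_G\to W_H\otimes Y$. It is therefore the image under $\Psi$ of an
element of $\Ext(S\otimes G,H)$. Lemma~\ref{lem:kron} now gives the weight
condition in (1) for the children.

\emph{Step 3: stability.} If $m_j=0$ or $m_{j+1}=0$, then $A_j$ and $B_j$
differ from $A$ or $B$ by an invertible bimodule, so they are stable. Let
$C=A_j$ with $m_j,m_{j+1}\ne0$, assume inductively that $A_{j-1}$ is stable,
and suppose that $C$ is not. Then there is a subrepresentation
$0\ne F\subsetneq C$ filtered by stable factors of slope $\ge\mu(C)$, such
that $Q=C/F$ is filtered by stable factors of slope $\le\mu(C)$. By
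Lemma~\ref{lem:stable}(2), $\cH(F,A)=\cH(B,Q)=0$. Also $\cE(F,A)$ and
$\cE(B,Q)$ are quotients of $\cE(C,A)$ and $\cE(B,C)$. Hence $\eu FA$ and
$\eu BF=\eu BC-\eu BQ$ have weights at most $1$.

By (2) we can write $[F]=f\ba+g\bb$ with finite sums $f,g\in\mathcal D$. We
claim that $f$ and $g$ are constants. Let $s$ be the least weight occurring
in $f$ or $g$, and suppose that $s<1$. The coefficient of $s^{-z}$ in
$\eu FA$ is $f_s-kg_s$, and it must vanish. So $f_s$ and $g_s$ are nonzero
and have the same sign. If $s_0$ is the least weight occurring in $\ba$ or
$\bb$, it follows that the weight $ss_0<s_0$ occurs in $[F]$. This is
impossible, as $F\subset C$. Similarly, if the greatest weight $s$ of $f$ or
$g$ exceeded $1$, the coefficient $g_s-kf_s$ of $s^z$ in $\eu BF$ would
vanish, and $F$ would have a weight above all those of $C$. This proves the
claim.

Next, $\cH(F,A_{j-1})=0$, and $\cE(F,A_{j-1})$ is a quotient of
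$\cE(C,A_{j-1})$, which has weights less than $1$. So
$\eu F{A_{j-1}}\equiv0\equiv\eu C{A_{j-1}}$. The form \eqref{eq:const} is
nondegenerate, whence $[F]=\theta[C]$ with $0<\theta<1$. But $\cE(F,C)$ is a
quotient of $\cE(C,C)$, so the constant term $\theta$ of $\eu FC$ is the
constant term of $[\cH(F,C)]$. The inclusion $F\subset C$ makes the latter
at least $1$, a contradiction. For $C=B_j$ the proof is the same, except
that $[F]=\theta[C]$ is deduced from
$\eu{B_{j-1}}Q\equiv0\equiv\eu{B_{j-1}}C$.
\end{proof}

\subsection{Growth of self-extensions}
\begin{lemma}\label{lem:growth}
Suppose that $K(1)=1$, and let $J\subset\I$ be compact. There is $c>0$ such
that every exceptional class $\bc=(v,w)$ with $\mu(\bc)\in J$ satisfies
\[
 \eu\bc\bc(1)\le1-c\,w(0).
\]
Only finitely many of these classes have $\eu\bc\bc(1)\ge0$.
\end{lemma}
\begin{proof}
We may assume that some exceptional class has slope in $J$.

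\emph{Step 1: a test representation.} We find a stable $Z$ of finite slope,
with $\mu(Z)>\max(\alpha,1-\alpha)$ for all $\alpha\in J$, and a partial sum
$K_j$ such that
\begin{equation}\label{eq:test}
 \rho+\rho^{-1}<K_j(0),\qquad\text{where }\rho=v_Z(0)/w_Z(0).
\end{equation}
If $d=\infty$, then $K$ has infinitely many terms, and we take $Z=Z_r$ with
$\tau(r)$ close to $1$ and $j$ large. Let $d<\infty$. If $K$ had a single
term, the tree would end after one generation, and every exceptional class
of finite slope would have $d\mu(1-\mu)<1$. So $N'\cap M$ contains a
projection $r\ne1$ with $s=\tau(r)\ge1/2$. Let $\kappa$ and $\kappa'$ be the
statistical dimensions of $rX$ and $(1-r)X$. If $\kappa=\kappa'=1$, then
$\I=(1-s,s)=(\nu(Z_r),\mu(Z_r))$, which contains no exceptional slope by
Lemma~\ref{lem:stable}(1). Thus $\kappa\kappa'>1$. Now
$d\ge\kappa^2/s+\kappa'^2/(1-s)$ shows that $s\in\I$, and
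$\eu{Z_r}{Z_r}(0)=1-\kappa\kappa'<0$. By Lemma~\ref{lem:cox},
$Z=\Rf^{-2n}Z_r$ has slope as close to $1-t_d$ as we wish, and
$\eu ZZ(0)<0$. The last inequality is \eqref{eq:test} with $K_j=K$.

\emph{Step 2: the estimate.} Regard a series $\sum f_tt^z$ as the measure
$\sum f_t\delta_{\log t}$ on $\R$, so that products become convolutions. Put
$u=Kw-v\ge0$ and $y=1-\eu\bc\bc\ge0$; then $\check vu=\check ww-1+y$.
Choose $L>0$ such that $v_Z$, $w_Z$ and $K_j$ are supported in $[-L,L]$. For
an interval $I$ put $I^+=I+[-2L,2L]$. Lemma~\ref{lem:stable}(4) shows that
$u(I^+)$ and $v(I^+)$ are both at least $w(I)/\rho$. Their sum is at least
$K_j(0)w(I)$. Therefore
\[
 u(I^+)\,v(I^+)\ge\theta\,w(I)^2,\qquad
 \theta=\rho^{-1}\bigl(K_j(0)-\rho^{-1}\bigr)>1 .
\]
Let $\Phi(\ell)=\int w([x,x+\ell))^2\,dx=\int(\ell-|x|)_+\,d(\check ww)$.
Integration over all intervals of length $\ell$ gives
\[
 \theta\,\Phi(\ell)\le\int(\ell+4L-|x|)_+\,d(\check vu)
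 \le\Phi(\ell+4L)+(\ell+4L)e^{\ell+4L}\int e^x\,dy .
\]
The function $\Phi$ is superadditive and $\Phi^{1/2}$ is subadditive. For
$\ell=4Ln$ this gives $\Phi(\ell+4L)\le(1+n^{-1/2})^2\Phi(\ell)$. Fix $n$
with $(1+n^{-1/2})^2<\theta$. All atoms of $w$ have mass at least $1$, so
$\Phi(\ell)$ is at least $\ell$ times the total mass $w(0)$. Since
$\int e^x\,dy=1-\eu\bc\bc(1)$, the estimate follows.

\emph{Step 3: finiteness.} It remains to see that finitely many classes
with slope in $J$ have $w(0)\le1/c$. As $K_j(1)$ increases to $1$, they
arise from finitely many pairs of the right branch, through children off
that branch. Any one pair creates finitely many classes with $w(0)\le1/c$,
because $m_j\to\infty$ when $k\ge2$. A class created by a pair $(\ba,\bb)$
off the right branch has $w(0)\ge\max(w_\ba(0),w_\bb(0))+1$, which bounds
the number of generations.
\end{proof}

\section{A weighted dimension bound for rectangles}\label{sec:rect}

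A \emph{coercive rectangle} consists of nonzero projections $p\le e$ and
$q\le f$, with $p,q\in M$ and $e,f\in N$, such that
$\norm{\E(x)}_2\ge\gamma\norm x_2$ on $pMq$ for some $\gamma>0$.

\subsection{A KMS state on the symmetric enveloping algebra}
The construction follows Popa's averaging method \cite{Popa99a}.

\begin{lemma}\label{lem:avg}
Let $P\subset Q$ be a finite index inclusion of $\II$ factors acting
normally on $H$, and let $\mathcal A=C^*(Q,P')$. There is a conditional
expectation $\Phi_P\colon\mathcal A\to P'$, invariant under conjugation by
$\mathcal U(P)$, such that $\Phi_P(T)$ lies in the norm-closed convex hull of
$\{uTu^*:u\in\mathcal U(P)\}$.
\end{lemma}
\begin{proof}
Consider the operators $T\xi=S(\eta\otimes\xi)$, where $\eta$ is a bounded
vector in a bifinite $P$-$P$ bimodule $Y$ and $S\colon Y\otimes_PH\to H$ is
bounded and left $P$-linear. Direct sums and fusion of bimodules show that
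they form an algebra. It contains $P'$, by taking $Y=L^2(P)$. It contains
$Q$, by taking $Y=L^2(Q)$ with $S$ the action, which is bounded because $Q$
has a finite Pimsner--Popa basis \cite{PP86}.

Conjugating $T$ by $u\in\mathcal U(P)$ replaces $\eta$ by $u\eta u^*$. The
vector $\eta$ is an off-diagonal element of the $\II$ factor of right
$P$-linear operators on $L^2(P)\oplus Y$, in which $P$ has finite index. By
Theorem~\ref{thm:dix}, convex combinations of the $u\eta u^*$ converge in
operator norm to a central vector $\eta_0$. This is necessarily the
orthogonal projection of $\eta$ onto the central vectors. Put
$\Phi_P(T)\xi=S(\eta_0\otimes\xi)$. This operator is a norm limit of
averages of $T$, so it vanishes if $T=0$. Taking direct sums, we see that
$\Phi_P$ is well defined and linear. It is contractive, invariant and
$P'$-bimodular, and it extends to $\mathcal A$ by continuity.
\end{proof}

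Let $d<\infty$, let $y^\op$ denote right multiplication by $y$ on $L^2(M)$,
and let $e_N$ be the Jones projection. Put
$\mathcal S=C^*(M,M^\op,e_N)$. Let $D\in N'\cap M$ act as $\lambda^{-2}$ on
the component of weight $\lambda$ of $X$. If $\Tr'$ is the trace on $N'$
that computes left $N$-dimension, then $\Tr'(x)=\tau(Dx)$ for
$x\in N'\cap M$. We say that $T$ \emph{centralizes} a functional $\omega$ if
$\omega(T\,\cdot\,)=\omega(\,\cdot\,T)$.

\begin{proposition}\label{prop:KMS}
There is a state $\varphi$ on $\mathcal S$, centralized by $M$ and $M^\op$,
such that $\psi=\varphi(D\,\cdot\,)$ is centralized by $N$ and $N'$, and
\[
 \varphi(xy^\op)=\tau(x)\tau(y)\quad(x,y\in M),\qquad
 \psi(xy^\op e_N)=\tau(x)\tau(y)\quad(x,y\in N).
\]
Its normal extension to $\pi_\varphi(\mathcal S)''$ is faithful.
\end{proposition}
\begin{proof}
With $M_1$ the basic construction, $\mathcal S=C^*(M_1,M')=C^*(M,N')$. So
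$\Phi_M$ and $\Phi_N$ are both defined on $\mathcal S$. Put
$\varphi=\tau_{M'}\circ\Phi_M$. It is centralized by $M$ and $M'=M^\op$, and
the first formula holds because $\Phi_M(x)=\tau(x)$ for $x\in M$.

On $N'$, the functionals $\varphi$ and $\Tr'(D^{-1}\,\cdot\,)$ are invariant
under $\mathcal U(M')$ and agree on $N'\cap M$. By Theorem~\ref{thm:dix}
for $M'\subset N'$, they are equal. Hence
$\psi(T)=\varphi(\Phi_N(DT))=\Tr'(\Phi_N(T))$, which proves the assertions
about $\psi$.

If $r,r'$ are minimal spectral projections of $D$, then $T=re_Nr'$
centralizes $\psi$, and so $\varphi(T\,\cdot\,)=c\,\varphi(\,\cdot\,T)$ for
some $c>0$. Thus $\mathcal S$ is the closed span of elements $T$ with this
property. For such $T$, the element $TT^*$ centralizes $\varphi$, and
$\varphi(T^*S^*ST)\le c^{-1}\norm T^2\varphi(S^*S)$. Right multiplication by
$T$ is therefore bounded on the GNS space, and the GNS vector is cyclic for
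the commutant.
\end{proof}

The next lemma extends \cite[Lem.~3.2]{Cac}, which is the case $D=d1$ and
$g=e$.

\begin{lemma}\label{lem:rect}
Let $r\in N'\cap M$ be a projection with $d_r<\infty$, and let
$D\in r(N'\cap M)r$ act as $\lambda^{-2}$ on the component of weight
$\lambda$ of $rL^2(M)$. For every coercive rectangle with $p,q\le r$ and
every $g\in N_+$ with finite spectrum,
\[
 \tau(q)\int_0^\infty\tau\bigl(p\wedge\one_{(t,\infty)}(gD)\bigr)\,dt
 \le\tau(g)\tau(f).
\]
\end{lemma}
\begin{proof}
Passing to $Nr\subset rMr$ divides the traces on the left by $\tau(r)$ and
multiplies $D$ by $\tau(r)^2$, so neither side changes. We may thus assume
$r=1$. The element $x=\int_0^\infty p\wedge\one_{(t,\infty)}(gD)\,dt$ of $M$
has finite spectrum, and
$\one_{(t,\infty)}(x)=p\wedge\one_{(t,\infty)}(gD)$ for $t\ge0$.

We work in the continuous core of $\pi_\varphi(\mathcal S)''$, with its trace
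$\Tr$. Every normal positive functional $\omega$ on
$\pi_\varphi(\mathcal S)''$ has a density $h_\omega$ affiliated with the
core. The assignment is linear and bimodular, and
$\Tr\one_{(1,\infty)}(h_\omega)=\omega(1)$ \cite[Ch.~II]{Terp}. Thus
$h=h_\varphi$ commutes with $M$ and $M^\op$, while $Dh=h_\psi$ commutes with
$N$ and $N'$. Consider the projections
\[
 P=q^\op\,\one_{(1,\infty)}(xh),\qquad
 Q=e_Nf^\op\,\one_{(1,\infty)}(gDh).
\]
Their traces are $\varphi(xq^\op)=\tau(x)\tau(q)$ and
$\psi(gf^\op e_N)=\tau(g)\tau(f)$. Since $h$ commutes with $x$ and with
$gD$, the inequalities $\one_{(t,\infty)}(x)\le\one_{(t,\infty)}(gD)$ imply
$\one_{(1,\infty)}(xh)\le\one_{(1,\infty)}(gDh)$. So $QP=e_NP$. Coercivity
says that $pq^\op e_Npq^\op\ge\gamma^2pq^\op$ in $\mathcal S$, and
$P\le pq^\op$. Hence $PQP\ge\gamma^2P$. Then $P$ is equivalent to a
subprojection of $Q$, and $\Tr P\le\Tr Q$.
\end{proof}

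\subsection{Transferring a filtration}
Let $(\ba,\bb)$ be a normalized pair of the tree, realized by $A$ and $B$ as
in Proposition~\ref{prop:real}. Let $r\in N'\cap M$ be the projection onto
finitely many weight components of $X$, enough that $T_A$ and $T_B$ take
values in $W_A\otimes rX$ and $W_B\otimes rX$.

\begin{proposition}\label{prop:toeplitz}
Let $\bc=x\ba+y\bb$ with $x,y>0$. If a coercive rectangle has $p,q\le r$ and
$\tau(p)=\mu(\bc)\tau(e)$, then $\tau(q)\le(1-\nu(\bc))\tau(f)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a graded model.} Scale $\bc=(v,w)$ so that $w(1)=\tau(e)$ and
$v(1)=\tau(p)$. Choose right modules $U_A$ and $U_B$, of dimensions $x$ and
$y$, over the factors over which $A$ and $B$ are defined. By equality of
dimensions we may identify
\[
 eL^2(N)=\bigoplus_{C=A,B}U_C\otimes W_C,\qquad
 pL^2(M)=\bigoplus_{C=A,B}U_C\otimes V_C
\]
as right modules. Then $\bigoplus1\otimes T_C$ becomes an element
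$T\in erMp$. Let $g\in eNe$ and $g_0\in pMp$ act as $t^{-2}$ on the summands
coming from weight $t$ in $W_C$ and in $V_C$, respectively. Thus
$\tau(g)=w(-1)$ and $\tau(g_0)=v(-1)$.

Call $S\in erMp$ \emph{triangular} if it does not raise weights, that is, if
for every $t$ it maps the range of $\one_{(t,\infty)}(g_0)$ into the range of
$\one_{(t,\infty)}(gD)$. By Frobenius reciprocity, the blocks of any
$S\in erMp$ are right module maps
\[
 U_C\to U_{C'}\otimes(W_{C'}\otimes rX\otimes\overline V_C),
\]
and $S$ is triangular when only weights $\le1$ of the bracket occur. The
part of weight $>1$ lies in the range of $\partial_{C,C'}$ by
Proposition~\ref{prop:real}, and there $\partial_{C,C'}$ has a bounded
bimodular right inverse. Hence for every $S\in erMp$ there are $a\in eNe$ and
$b\in pMp$ such that $S+aT+Tb$ is triangular.

\emph{Step 2: a formal deformation.} Using Step~1 recursively, choose formal
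power series $a(\zeta)=e+\sum_{j\ge1}a_j\zeta^j$ over $eNe$ and
$b(\zeta)=p+\sum_{j\ge1}b_j\zeta^j$ over $pMp$ such that all coefficients of
\[
 S(\zeta)=a(\zeta)\,(T+\zeta p)\,b(\zeta)
\]
are triangular. This is possible because the coefficient of $\zeta^j$ is
$a_jT+Tb_j$ plus terms already chosen. Now let $\zeta$ be the nilpotent
$n\times n$ shift matrix. Then $a(\zeta)$ and $b(\zeta)$ are invertible in
$M_n(eNe)$ and $M_n(pMp)$. Let $p'=\operatorname{diag}(p,\dots,p,0)$. On
columns in its range,
\[
 (T+\zeta p)(\xi_1,\dots,\xi_{n-1},0)
 =(T\xi_1,\ \xi_1+T\xi_2,\ \dots,\ \xi_{n-2}+T\xi_{n-1},\ \xi_{n-1}).
\]
Reading the entries from last to first shows that this map is bounded
below. For $\xi_i\in pMq$ it stays bounded below after $\E$ is applied to
each entry: by coercivity the last entry controls $\xi_{n-1}$, the preceding
one then controls $\xi_{n-2}$, and so on. Let $\tilde p\in M_n(M)$ be the
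range projection of $a(\zeta)(T+\zeta p)p'$. Since $a(\zeta)$ has entries in
$N$, the projections $\tilde p\le e\otimes1$ and
$q\otimes e_{11}\le f\otimes e_{11}$ form a coercive rectangle for
$M_n(N)\subset M_n(M)$.

\emph{Step 3: the count.} Let $\tau_n=\tau\otimes\Tr$ on $M_n(M)$. The
operator $S(\zeta)$ maps the range of $b(\zeta)^{-1}p'$ injectively onto the
range of $\tilde p$. The former has codimension $\tau(p)$ in the range of
$p\otimes1$. As the entries of $S(\zeta)$ are triangular,
\[
 \tau_n\bigl(\tilde p\wedge\one_{(t,\infty)}(gD\otimes1)\bigr)
 \ge n\,\tau(\one_{(t,\infty)}(g_0))-\tau(p).
\]
Integrate over $0<t<\norm{g_0}$ and apply Lemma~\ref{lem:rect} to
$M_n(N)\subset M_n(M)$. The lemma does not involve the constant of
coercivity, and we obtain
\[
 \tau(q)\bigl(n\,v(-1)-\norm{g_0}\bigr)\le n\,w(-1)\,\tau(f).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

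\subsection{Rectangles from a perturbed minimizer}
The following proposition is implicit in \cite[\S\S4--5]{Cac}. We repeat
C\'aceres' argument to make clear that it uses neither extremality nor
finite index.

\begin{proposition}\label{prop:var}
If $\alpha\in(0,1)\setminus\Lam$, then for every $\epsilon>0$ there is a
coercive rectangle with $\tau(p)>(\alpha-\epsilon)\tau(e)$ and
$\tau(q)>(1-\alpha-\epsilon)\tau(f)$.
\end{proposition}
\begin{proof}
Assume $\epsilon<\min(\alpha,1-\alpha)$, and fix a small $\delta\in(0,1)$.
The projections of trace $\alpha$ form a complete metric space for
$\norm\cdot_2$, on which $F(p)=\norm{\E(p)-\alpha}_2^2$ takes values in
$(0,1]$. Fix positive numbers $\delta_i$ with sum $\delta^2/16$. The
Borwein--Preiss principle \cite[Thm.~2.5.2]{BZ} gives points $p$ and
$p^{(i)}$ of this space such that $p$ minimizes
$F^{1/4}+\sum\delta_i\norm{\,\cdot-p^{(i)}}_2^2$. Equivalently, $p$ minimizes
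$F^{1/4}-2\tau(h\,\cdot\,)$, where $h=\sum\delta_ip^{(i)}$. Put $F=F(p)$,
$a=\E(p)$ and $b=a-4F^{3/4}h$, so that
$\norm{a-b}\le\delta^2F^{3/4}/4$.

For a one-parameter unitary rotation of $p$, the first and second order
conditions give $\tau(b\dot p)=0$ and
$\norm{\E(\dot p)}_2^2+\tau(b\ddot p)\ge0$. The first implies $[p,b]=0$. For
$x\in pM(1-p)$, the generator $x^*-x$ has $\dot p=x+x^*$ and
$\ddot p=2(x^*x-xx^*)$. Adding the inequalities for $x$ and $ix$ yields
\begin{equation}\label{eq:hess}
 \norm{\E(x)}_2^2\ge\tau(bxx^*)-\tau(bx^*x).
\end{equation}

By continuity there is $c\in[0,1]$ with
$\norm{(a-c)_+}_2^2=\norm{(c-a)_+}_2^2=:H$, and $2H=\norm{a-c}_2^2\ge F$. Put
$\ell=\delta\sqrt F$ and, for $t\ge0$,
\begin{align*}
 p_t&=p\,\one_{(c+\ell+t,\infty)}(b),& e_t&=\one_{(c+t,\infty)}(a),\\
 q_t&=(1-p)\,\one_{(-\infty,c-\ell-t)}(b),& f_t&=\one_{(-\infty,c-t)}(a).
\end{align*}
Chebyshev's covariance inequality gives
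$\norm{(a-c)_+p}_2^2=\tau(a(a-c)_+^2)\ge\alpha H$. Taking positive parts is
a contraction for $\norm\cdot_2$, and $\norm{a-b}+\ell\le2\delta\sqrt H$.
Hence, if $\delta$ is small enough,
\[
 \int_0^\infty2t\,\tau(p_t)\,dt=\norm{(b-c-\ell)_+p}_2^2
 \ge(\sqrt\alpha-2\delta)^2H>(\alpha-\epsilon)\int_0^\infty2t\,\tau(e_t)\,dt .
\]
So $\tau(p_t)>(\alpha-\epsilon)\tau(e_t)$ for some $t$. Symmetrically,
$\tau(q_s)>(1-\alpha-\epsilon)\tau(f_s)$ for some $s$.

The spectra of $a$ on $1-e_t$ and of $b$ on $p_t$ lie in half-lines at
distance $\ell$. The Davis--Kahan estimate \cite{DK} (see
\cite[Lem.~5.1]{Cac}) therefore gives
$\norm{(1-e_t)p_t}\le\theta:=\norm{a-b}/\ell\le\delta F^{1/4}/4$. Likewise
$\norm{(1-f_s)q_s}\le\theta$. So the range projections $\tilde p\le e_t$ of
$e_tp_t$ and $\tilde q\le f_s$ of $f_sq_s$ have the traces of $p_t$ and
$q_s$. Every $x\in\tilde pM\tilde q$ equals $e_tyf_s$ with $y\in p_tMq_s$,
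and $\norm{x-y}_2\le2\theta\norm y_2$. By \eqref{eq:hess},
$\norm{\E(y)}_2\ge\sqrt{2\ell}\,\norm y_2$. As $2\theta<\sqrt{2\ell}$ and
$\norm x_2\le\norm y_2$, the rectangle is coercive.
\end{proof}

Define
\begin{equation}\label{eq:chi}
 \chi(\bc,\bc')=v(-1)v'(1)+w(-1)w'(1)-v(-1)w'(1)
 =v(-1)w'(1)\bigl(\mu(\bc')-\nu(\bc)\bigr),
\end{equation}
the last expression being valid when $v(-1)w'(1)\ne0$. If $K(1)=1$, then
$\chi(\bc,\bc')=\eu\bc{\bc'}(1)$. In general
$\chi(\bc,\bc')\le\eu\bc{\bc'}(1)$ for classes with nonnegative
coefficients. From now on assume $N\ne M$; for $N=M$ the only class created
is $(1,1)$, and Theorem~\ref{thm:A} and Corollary~\ref{cor:C} are clear.

\begin{corollary}\label{cor:exist}
Suppose that $K(1)=1$. Let $(\ba,\bb)$ be a normalized pair and
$\bc=x\ba+y\bb$ with $x,y>0$. If $0<\mu(\bc)<1$ and $\chi(\bc,\bc)<0$, then
$\mu(\bc)\in\Lam$.
\end{corollary}
\begin{proof}
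Suppose that $\alpha=\mu(\bc)\notin\Lam$. For small $\epsilon$, take a
rectangle from Proposition~\ref{prop:var}, and take $r$ as in
Proposition~\ref{prop:toeplitz} with $\tau(1-r)<\epsilon$. Passing to
subprojections of $p\wedge r$ and $q\wedge r$, we may assume that
$p,q\le r$, $\tau(p)=(\alpha-2\epsilon)\tau(e)$ and
$\tau(q)=(1-\alpha-2\epsilon)\tau(f)$. Let $\bc_\epsilon$ be a positive
combination of $\ba$ and $\bb$ of slope $\alpha-2\epsilon$.
Proposition~\ref{prop:toeplitz} gives
$\nu(\bc_\epsilon)\le\alpha+2\epsilon$. Letting $\epsilon\to0$ we get
$\nu(\bc)\le\mu(\bc)$, contrary to \eqref{eq:chi}.
\end{proof}

\subsection{Descending the tree}
For a normalized pair put $a=\chi(\ba,\ba)$, $b=\chi(\bb,\bb)$ and
$\gamma=-\chi(\bb,\ba)$. By Proposition~\ref{prop:real}(4), $a,b\le1$ and
$\gamma\ge k\ge1$. By Proposition~\ref{prop:real}(2), the Gram determinant
of $\chi$ is $1$, so $\chi(\ba,\bb)=(1-ab)/\gamma$. Hence, for
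$\bc=x\ba+y\bb$,
\begin{equation}\label{eq:quad}
 \chi(\bc,\bc)=\frac{xy}\gamma
 -\gamma\Bigl(x-\frac b\gamma\,y\Bigr)\Bigl(y-\frac a\gamma\,x\Bigr).
\end{equation}
In particular, for $x,y>0$,
\begin{equation}\label{eq:inherit}
 a,b\le0\ \Longrightarrow\ \chi(\bc,\bc)\le0,\qquad\qquad
 a,b<0\ \Longrightarrow\ \chi(\bc,\bc)<0 .
\end{equation}

\begin{lemma}\label{lem:shrink}
Suppose that $K(1)=1$, and consider an infinite descending path that leaves
the right branch. Either the nested intervals $[\mu(\ba),\mu(\bb)]$ shrink to
a point, or the path eventually takes only last children and their
intersection is $[\nu(\bb),\mu(\bb)]$ for the class $\bb$ that it retains.
\end{lemma}
\begin{proof}
Suppose the intervals do not shrink to a point. Then the ratio of
consecutive lengths tends to $1$. For a normalized pair put
$\theta=w_\bb(1)/w_\ba(1)$. The slope of $x\ba+y\bb$ sits at relative
position $\xi/(1+\xi)$ in the interval, where $\xi=\theta y/x$. For a child
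that is neither first nor last, the two values of $\xi$ have quotient
$1+1/(m_jm_{j+2})\le2$, so the length ratio is at most $1/4$.

Normalization decreases $\theta$. So the first child has length ratio
$\theta/(k+\theta)$ and new parameter $\theta'\le k+\theta$, while the last
child has $\theta'\le\theta/(1+k\theta)<1$. A first child following a last
child thus has ratio less than $1/2$. Consequently the path eventually takes
only first children or only last children. In the former case the ratios
are at most $\theta/\theta'$ and have a positive product, so $\theta$ stays
bounded. But then $\theta/(k+\theta)$ does not tend to $1$.

In the latter case the pairs are $(\ba^{(n)},t_n^z\bb)$ after normalization,
with $t_n$ strictly decreasing and
$\ba^{(n)}=\ba+\sum_{i<n}k^{(i)}t_i^z\bb$. The largest weight of
$\eu\bb{\ba^{(n)}}$ is $t_n$. The slopes $\mu(\ba^{(n)})$ do not tend to
$\mu(\bb)$, so $\sum k^{(i)}t_i<\infty$. Thus $t_n\to0$, the series
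$f=\sum k^{(i)}t_i^z$ lies in $\mathcal D$, and $\eu\bb\ba+f\eu\bb\bb=0$
coefficientwise. Evaluating at $z=1$ gives $\chi(\bb,\ba^{(n)})\to0$. By
\eqref{eq:chi}, $\mu(\ba^{(n)})\to\nu(\bb)$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Lam^\circ$ be the right side of the formula. By
Proposition~\ref{prop:real} and Lemma~\ref{lem:stable}(1),
\begin{equation}\label{eq:easy}
 \Lam\subseteq\Lapp\subseteq\Lam^\circ ,
\end{equation}
and every finite exceptional slope $\mu(\bc)$ lies in $\Lam$. By
\eqref{eq:mirror}, so does every finite $\nu(\bc)$. The assertion about
components will therefore follow once we prove $\Lam^\circ\subseteq\Lam$.

\emph{The case $K(1)=1$.} This includes all inclusions of finite index.
Suppose that $\alpha\in\Lam^\circ\setminus\Lam$. Then $\alpha$ is not an
exceptional slope, and it lies in none of the closed intervals
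$[\nu(\bc),\mu(\bc)]$. Say that a pair \emph{encloses} $\alpha$ if
$\mu(\ba)<\alpha<\mu(\bb)$. The root does.

We claim that an enclosing pair has an enclosing child. If $\eu\bb\ba=0$,
then $\mu(\ba)=\nu(\bb)$ by \eqref{eq:chi}, which contradicts
$\alpha\in\Lam^\circ$. So we can normalize the pair and choose
$\bc=x\ba+y\bb$ of slope $\alpha$, with $x,y>0$. If no child encloses
$\alpha$, then $k\ge2$ and $y/x$ lies between the limits of $m_j/m_{j+1}$ and
$m_{j+1}/m_j$. This means $x^2+y^2\le kxy$. Then $x>y/k$ and $y>x/k$, and
\eqref{eq:quad} gives
\[
 \chi(\bc,\bc)\le\frac{xy}k-k\Bigl(x-\frac yk\Bigr)\Bigl(y-\frac xk\Bigr)
 =x^2+y^2-kxy\le0 .
\]
By Corollary~\ref{cor:exist}, both inequalities are equalities. The second
makes $\alpha$ the limit of the slopes of the $\ba_j$ or of the $\bb_j$, so
$\alpha\in\I$ by \eqref{eq:closure}. The first forces $\gamma=k$ and
$a=b=1$, so $\chi(\ba_j,\ba_j)=\chi(\bb_j,\bb_j)=1$ for all $j$. This
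contradicts Lemma~\ref{lem:growth} and proves the claim.

We obtain an infinite path of enclosing pairs. It leaves the right branch
because $\alpha<K(1)$. By Lemma~\ref{lem:shrink}, its intervals shrink to
$\alpha$. Hence $\alpha\in\I$ by \eqref{eq:closure}, and both members of the
pair are replaced infinitely often. By Lemma~\ref{lem:growth}, eventually
$a,b<0$. Now \eqref{eq:inherit} and Corollary~\ref{cor:exist} give
$\alpha\in\Lam$, a contradiction.

\emph{The case $s=K(1)<1$.} For $s=0$ use Theorem~\ref{thm:BC}. Otherwise
put $\Lam'=\Lam(\rf M\rf,N\rf)$. All local indices under $1-\rf$ are
infinite. Applying Theorem~\ref{thm:BC} to that corner and adding projections
from the two corners, we get $s\Lam'+[0,1-s]\subseteq\Lam$.

The inclusion $N\rf\subset\rf M\rf$ has series $s^{-z}K$, so the first case
applies to it. The map $(v,w)\mapsto(s^{-z}v,w)$ intertwines the two forms
$\eu\cdot\cdot$, and hence identifies the two trees up to monomials. The
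components of $[0,s]\setminus s\Lam'$ are therefore of the form
$(\nu(\bc)-(1-s),\mu(\bc))$. If $\alpha\in[0,1]$ is not in $s\Lam'+[0,1-s]$,
then $[\alpha-(1-s),\alpha]$ lies in one such component, and so
$\alpha\in(\nu(\bc),\mu(\bc))$. Thus
\begin{equation}\label{eq:sum}
 \Lam=\Lam^\circ=s\Lam'+[0,1-s].\qedhere
\end{equation}
\end{proof}

\section{The middle interval and Popa's questions}\label{sec:B}

A \emph{gap} is a component of $[0,1]\setminus\Lam$. By
Theorem~\ref{thm:A} and \eqref{eq:chi}, the gaps are the intervals
$(\nu(\bc),\mu(\bc))$ for the created classes with $\chi(\bc,\bc)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
If $K(1)<1$, then \eqref{eq:sum} shows that $\Lam$ is a finite union of
intervals of positive length. Let $K(1)=1$. By Lemma~\ref{lem:growth}, a
compact subinterval of $\I$ meets finitely many gaps. It remains to exclude
isolated points in $\I$. Such a point would be the upper endpoint $\mu(\ba)$
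of a gap. Take a pair with first member $\ba$ and follow first children. If
this never stops, Lemma~\ref{lem:shrink} shows that $\mu(\ba)$ is not
isolated. If it stops at $(\ba,\bb)$, then $\eu\ba\ba\eu\bb\bb=1$. By
Proposition~\ref{prop:real}(4), comparison of the largest weights below $1$
forces $\eu\ba\ba=1$, which contradicts Lemma~\ref{lem:growth}.

For $d<\infty$, a gap that meets $\I$ has both endpoints in $\overline\I$, by
Theorem~\ref{thm:popa}. Its images under $\Theta^{\pm1}$ miss $\Lam$, by
Lemmas~\ref{lem:cox} and~\ref{lem:stable}(1). This proves the invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)}]
Suppose that \eqref{eq:criterion} fails for $r$, and put $s=\tau(r)$. By
\eqref{eq:Zr} and Lemma~\ref{lem:stable}(1), $\Lam$ misses the nonempty
interval $(1-s/d_r,s)$. We have $s>1/2$ because $d_r\ge1$, and $s\le1-t_d$
because $d\ge1/s+1/(1-s)$. So this interval meets $\I$.

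Now assume \eqref{eq:criterion}. Let $n\le\infty$ be the number of terms of
$K$. If $n=0$, apply Theorem~\ref{thm:BC}. If $n=1$ and $d<\infty$, the
inclusion is extremal and the claim is \cite[Thm.~A]{Cac}. We exclude these
two cases.

The classes created on the right branch are positive multiples of $(L,1)$,
where $L=K_{j-1}+\rho\lambda_j^z$ and either $\rho=k_j$ or
$1/k_j\le\rho\le k_j-1/k_j$. Such a class has $\chi(\bc,\bc)\le0$ if and only
if
\[
 h_j(\rho):=L(-1)\bigl(1-L(1)\bigr)\ge1 .
\]
The function $h_j$ is concave. Apply \eqref{eq:criterion} to the projection
onto the first $j$ weight components. This gives $h_j(k_j)\ge1$, except when
$d<\infty$ and $j=n$. Note also that $h_{j+1}(0)=h_j(k_j)$ for $j<n$. At the
two ends we have
\[
 h_1(\rho)=\rho(\lambda_1^{-1}-\rho),\qquad
 h_n(k_n-\rho)=\rho(d\lambda_n-\rho)\quad(\text{if }d<\infty).
\]
An inequality $\rho(C-\rho)\ge1$ is invariant under $\rho\mapsto1/\rho$. So
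$h_1(1/k_1)\ge1$, and $h_n(k_n-1/k_n)\ge1$ if $d<\infty$. By concavity, every
class created on the right branch has $\chi(\bc,\bc)\le0$, except $(K,1)$
when $d<\infty$. Since $\chi(\bc^*,\bc^*)=\chi(\bc,\bc)$, the same holds on
the left branch, except for $(K,1)^*$.

Every pair off the two branches is, or descends from, a pair whose members
were both created on them. If $d=\infty$, then \eqref{eq:inherit} shows that
there are no gaps. Let $d<\infty$. The class $(K,1)$ is created as the second
member of a pair whose first member $\bc_+$ is a multiple of
$(K-\lambda_n^z/k_n,1)$. Gaps can come only from this pair, its mirror image
and their descendants, and not from $\bc_+$ or $\bc_+^*$. So no gap has its
upper endpoint in $[\mu_-,\mu_+]$, where
\[
 \mu_+=\mu(\bc_+)=1-\frac{\lambda_n}{k_n},\qquad
 \mu_-=\mu(\bc_+^*)=\Bigl(d-\frac1{k_n\lambda_n}\Bigr)^{-1}.
\]
Moreover
\[
 \mu_-\le\Theta(\mu_+)=\frac1{K_{n-1}(-1)}\le K_{n-1}(1)\le\mu_+ .
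\]
Equality $\Theta(\mu_+)=\mu_+$ would force $n=2$ and $k_1=k_2=1$. Then the
projection of trace $\lambda_1>1/2$ would violate \eqref{eq:criterion}. Hence
$0<\Theta(\mu_+)<\mu_+$, which says that $\mu_+\in\I$, and every
$\Theta$-orbit in $\I$ meets $[\mu_-,\mu_+]$. The orbit of $\mu_+$ lies in
$\Lam$ and accumulates at $1-t_d$. So a gap in $\I$ would have its upper
endpoint in $\I$, and a translate of it under a power of $\Theta$ would have
its upper endpoint in $[\mu_-,\mu_+]$. Therefore $\I\subseteq\Lam$, and
$\Lam$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Part (1) follows from Theorem~\ref{thm:A} and \eqref{eq:easy}. For (2), the
tree is defined in terms of $K$ alone. The map $r\mapsto re$ identifies
$N'\cap M$ with $(eNe)'\cap eMe$ and preserves normalized traces and local
indices, so compression does not change $K$. In finite index these numbers
are determined by the standard invariant.

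In (3), countability is due to Popa \cite[Thms.~5.1--5.3]{Popa89}. In the
other cases $\Lam$ meets $\I$. For $d<\infty$ this is \cite[Cor.~C]{Cac}. For
$d=\infty$, use a nontrivial projection of $N'\cap M$ if there is one, and
Theorem~\ref{thm:BC} if not. Theorem~\ref{thm:B}(2) then provides an
interval.
\end{proof}

\section{An example}\label{sec:ex}

\begin{example}
In \cite[Ex.~7.8]{Cac}, C\'aceres constructs an inclusion of index $15/2$
whose relative commutant has two minimal projections, with traces $2/3$,
$1/3$ and local indices $1$, $2$. He shows that $(1/3,2/3)$ is a gap. We show
that every inclusion with these data has
\[
 \Lam(M,N)\cap(t_d,1-t_d)=\bigcup_{n\in\mathbb Z}
 \Theta^n\bigl([\tfrac23,\tfrac79]\bigr).
\]

Here $K=\lambda_1^z+\sqrt2\,\lambda_2^z$, with $\lambda_1=2/3$ and
$\epsilon=\lambda_2/\lambda_1=2^{-3/2}$. The second generation of the tree
contains the pair
\[
 \ba=(\lambda_1^z,1),\qquad\bb=(\sqrt2\,\lambda_1^z+\lambda_2^z,\sqrt2),
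\]
with gaps $(1/3,2/3)$ and $(7/9,5/6)$. Since $\Theta(5/6)=2/3$, it suffices to
show that all classes created by this pair and its descendants have
$\chi(\bc,\bc)\le0$. One computes
\[
 \eu\ba\ba=\eu\bb\bb=1-\sqrt2\,\epsilon^z,\qquad\eu\bb\ba=-2\epsilon^z ,
\]
so $\chi(\ba,\ba)=\chi(\bb,\bb)=1/2$. If a normalized pair $(\ba,\bb')$ has
$\eu{\bb'}\ba=-k$, then its first child has
$\eu{k\ba+\bb'}\ba=-\sqrt2\,k\epsilon^z$. The same computation applies to last
children retaining $\bb$. Hence all descendants containing $\ba$ or $\bb$ have
$k\ge2$. A created class has $x\le ky$ and $y\le kx$. For a pair with $k\ge2$
and $a,b\le1/2$, formula \eqref{eq:quad} therefore gives
$\chi(\bc,\bc)\le xy(1/k-k/4)\le0$. The claim follows by induction, using
\eqref{eq:inherit} for the remaining descendants.
\end{example}

\end{document}
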